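\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\fG}{\mathfrak G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\jb}[1]{\langle #1\rangle}
\let\pa\partial
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Discrete velocity models for arbitrary masses]{About discrete velocity
models for relativistic gases and for mixtures with arbitrary masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

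\begin{abstract}
This paper determines when the Boltzmann equation for a Newtonian or
relativistic gas mixture can be approximated by discrete velocity models, that
is, by finite reversible systems in which each collision conserves momentum and
energy exactly. We construct consistent and convergent models for arbitrary
positive masses. In dimension $d\ge3$ we then show that the models can be chosen
without spurious collision invariants if and only if the ratios of the masses
(Newtonian case) or of their squares (relativistic case) are rational. In
particular, such models exist for a single relativistic gas. Earlier consistent
models were restricted to Newtonian gases with rational mass ratios.
\end{abstract}

\maketitle

\section{Introduction}

We study the Boltzmann equation for $n\ge1$ species of particles with masses
$m_1,\dots,m_n>0$ in dimension $d\ge2$. The unit of mass is chosen so that
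$m_1=1$. A particle has a position $y$ on the torus $\T^d$ and a state
$x=(\alpha,p)\in X:=\{1,\dots,n\}\times\R^d$, made of its species and its
momentum. Its energy is
\[
 \text{(N)}\quad E(x)=\frac{|p|^2}{2m_\alpha}
 \qquad\text{or}\qquad
 \text{(R)}\quad E(x)=\sqrt{m_\alpha^2+|p|^2}
\]
in the Newtonian and in the relativistic case respectively, and its velocity is
$v=\nabla_pE$. The density $f=f(t,y,x)$ solves
\begin{equation}\label{eq:B}
 \pa_tf+v\cdot\nabla_yf=Q(f),
\end{equation}
where $Q$ is the quadratic operator of elastic binary collisions \cite{CK02}.

A discrete velocity model \cite{Gat75} restricts the states to a finite set
$V\subset X$ and assigns reversible rates to the collisions which have all four
states in $V$. Positivity, the conservation laws and the $H$-theorem are then
inherited from the rates. A model is called \emph{normal} if it has no conserved
quantities besides the particle numbers, the momentum and the energy. The basic
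question of the theory is whether $Q$ is a limit of such models, and preferably
of normal ones.

For a single Newtonian gas, Bobylev, Palczewski and Schneider \cite{BPS95,PSB97}
gave a positive answer for $d\ge3$, using the equidistribution of lattice points
on spheres. Fainsilber, Kurlberg and Wennberg \cite{FKW06} treated $d=2$, and
Panferov and Heintz \cite{PH02} gave another construction. The convergence of
solutions was studied in \cite{PS98,Mis97}, and \cite{Bob23} is a recent account.
Bobylev and Cercignani \cite{BC98} extended the lattice models to mixtures with a
rational mass ratio. Normal models for mixtures were then constructed in
\cite{VAT00,BV08}, and for all rational masses by Bernhoff and Vinerean
\cite{BV16}.

To our knowledge, the question has remained open for irrational mass ratios, and
for the relativistic equation even with one species. The obstacle is that there
may be too few exact collisions. On a Cartesian lattice, two Newtonian species
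with an irrational mass ratio cannot exchange any energy. In the relativistic
case, the conservation of energy is a relation between four square roots. In
general, each collision imposes $d+1$ equations, whereas each point of $V$ offers
only $d$ unknowns. For a generic energy function, this does rule out large normal
models (Proposition~\ref{prop:generic}).

In this work, we answer the question in both cases. Consistent and convergent
models exist for all masses. For $d\ge3$, they can be chosen normal if and only if
\begin{equation}\label{eq:A}
 \frac{m_\alpha}{m_\beta}\in\Q\ \text{ in case (N)},\qquad
 \frac{m_\alpha^2}{m_\beta^2}\in\Q\ \text{ in case (R)},\qquad
 \text{for all }\alpha,\beta.
\end{equation}
The precise statement is Theorem~\ref{main} in Section~\ref{sec:main}.

The construction has two steps. First, we choose coordinates in which both kinds
of gas are invariant under translations of $d-1$ velocity variables, and we
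replace the collisions, up to these translations, by finitely many exact ones.
Second, we build $V$ from a finite set that is almost invariant under the
translations occurring in these collisions. Under \eqref{eq:A} and for $d\ge3$,
Meyer's theorem on quadratic forms lets us take rational collisions, and $V$
becomes a product grid. The necessity of \eqref{eq:A} comes from the fact that
the collision invariants solve a linear system with integer coefficients.

Other discretisations of these equations exist. Amosov \cite{Amo99} constructed
particular normal models for M{\o}ller and Compton scattering. Relativistic
lattice Boltzmann methods \cite{GSST20} replace $Q$ by a relaxation operator.
Projection methods \cite{Tch06} restore the conservation laws by spreading the
outcome of a collision over several nodes, and so leave the class of models
considered here.

Several of our tools are classical. The Galilean form of relativistic kinematics
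in light-front coordinates comes from \cite{Dir49,KS70}. The almost invariant sets
are F{\o}lner sets \cite{Fol55}, and our rounding rule is that of systematic
sampling \cite{Mad49}. The stability estimate is a discrete version of the $L^1$
argument for weak--strong uniqueness, see \cite{Lio94}.

\section{Reversible collision models}\label{sec:models}

We write $P(x)=(E(x),p)\in\R^{d+1}$ and $\jb x=1+E(x)$, and $\dd x$ denotes the
Lebesgue measure on each copy of $\R^d$ in $X$. The set of collisions is
\[
 \cC=\{c=(x_1,x_2,x_3,x_4)\in X^4:\ \alpha_1=\alpha_3,\ \alpha_2=\alpha_4,\
 P_1+P_2=P_3+P_4\},
\]
where $g_j$ stands for $g(x_j)$. The group
$\fG=\{\mathrm{id},(12)(34),(13)(24),(14)(23)\}$ acts on $\cC$ by exchanging the
two particles and by reversing the collision. We use the norms
\[
 \|g\|=\int_X\jb x|g|\,\dd x,\qquad \|g\|_*=\int_X\jb x^2|g|\,\dd x .
\]
By $\|F\|_{\Lip}$ we mean the sum of $\sup|F|$ and of the Lipschitz constant of
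$F$ in the momenta.

\begin{definition}[Collision kernel]
A collision kernel is a family of Radon measures $\Pi_x$ on
$\{c\in\cC:x_1=x\}$, $x\in X$, with the following properties.
\begin{enumerate}[(H1)]
\item The measure $\Lambda(\dd c)=\dd x\,\Pi_x(\dd c)$ is invariant under $\fG$.
It is also invariant under the boosts $p\mapsto p+m_\alpha a$, $a\in\R^d$, in
case (N), and under the proper orthochronous Lorentz group in case (R).
\item The function $x\mapsto\Pi_x(F):=\int F\,\dd\Pi_x$ is continuous for all
$F\in C_c(X^4)$.
\item There is $C_0$ such that $\Pi_x(g_2)\le C_0\jb x\|g\|$ for all $x$ and all
measurable $g\ge0$.
\end{enumerate}
The collision operator is $Q(f)(x)=\Pi_x(f_3f_4-f_1f_2)$.
\end{definition}

The usual example \cite{CK02} is
\[
 \Pi_{(\alpha,p)}(F)=\sum_\beta\int_{\R^d}\int_{S^{d-1}}
 F\,v_{\alpha\beta}\,\sigma_{\alpha\beta}\,\dd\omega\,\dd p_*.
\]
Here $x_2=(\beta,p_*)$, $\omega$ is the outgoing direction in the
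centre-of-momentum frame, and $v_{\alpha\beta}$ is the relative (M{\o}ller)
speed. The cross section $\sigma_{\alpha\beta}=\sigma_{\beta\alpha}\ge0$ can be
any bounded continuous function of the collision energy and the scattering angle.
This includes Newtonian and relativistic hard spheres.

\begin{definition}[Discrete velocity model]
A model consists of a finite set $V\subset X$, of weights $w:V\to(0,\infty)$, and
of $\fG$-invariant rates $\Gamma:\cC\cap V^4\to[0,\infty)$. For $x\in V$ we put
\[
 \Gamma_x(F)=\frac1{w(x)}\sum_{c:\,x_1=x}\Gamma(c)F(c),\qquad
 Q_V(f)(x)=\Gamma_x(f_3f_4-f_1f_2),
\]
and we write $\|g\|_V=\sum_{x\in V}w(x)\jb x|g(x)|$.
A collision invariant is a function $\varphi:V\to\R$ such that
$\varphi_1+\varphi_2=\varphi_3+\varphi_4$ whenever $\Gamma(c)>0$. The model is
normal if every collision invariant has the form $a_\alpha+b\cdot P$ with
$a_\alpha\in\R$ and $b\in\R^{d+1}$.
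\end{definition}

The symmetry of the rates gives
\[
 \sum_Vw\,\varphi\,Q_V(f)=-\frac14\sum_c\Gamma(c)(f_3f_4-f_1f_2)
 (\varphi_3+\varphi_4-\varphi_1-\varphi_2).
\]
Hence all collision invariants are conserved, and the choice $\varphi=\log f$
gives the $H$-theorem.

\begin{definition}[Consistency]
A sequence of models $(V_N,w_N,\Gamma^N)$ is consistent if, for all
$g\in C_c(X)$,
\begin{align}
 \sum_{x\in V_N}w_N(x)g(x)&\longrightarrow\int_Xg\,\dd x,\label{eq:C1}\\
 \|Q_{V_N}(g)-Q(g)\|_{V_N}&\longrightarrow0.\label{eq:C2}
\end{align}
It is uniformly consistent if moreover $\max_{V_N}|Q_{V_N}(g)-Q(g)|\to0$.
\end{definition}

We first show that the special form of the energy has to play a role. In the next
statement only, we take $n=1$ and allow any smooth function $E$ in the definition
of $\cC$.

\begin{proposition}\label{prop:generic}
For all $E$ in a residual subset of $C^\infty(\R^d)$, every model has at least
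$|V|/(d+1)$ linearly independent collision invariants. In particular, a normal
model has at most $(d+1)(d+2)$ points.
\end{proposition}

\begin{proof}
The invariants of a model with points $p_1,\dots,p_N$ form a subspace
$\cK\subset\R^N$ which is defined over $\Q$. It contains the $d$ coordinate
vectors of $(p_i)_i$ and the vector $(E(p_i))_i$. Fix such a subspace, of
dimension $r<N/(d+1)$, and let $Z$ be the open subset of $\cK^d$ made of
configurations of distinct points. Let $Z'\subset Z$ be compact. The set of those
$E$ for which $(E(p_i))_i\notin\cK$ on all of $Z'$ is open.

This set is also dense. Let $\mathcal P$ be the space of polynomials of degree
less than $N$. By interpolation, the map $Z\times\mathcal P\to\R^N/\cK$ sending
$((p_i),\pi)$ to $((E+\pi)(p_i))_i$ is a submersion. Its zero set has dimension
$dr+\dim\mathcal P-(N-r)<\dim\mathcal P$, so it projects to a null set of
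$\mathcal P$. We conclude by intersecting over the countably many pairs $(N,\cK)$
and over an exhaustion of $Z$ by compact sets.
\end{proof}

We now introduce coordinates which treat (N) and (R) together. Put $k=d-1$ and
write $p=(p^1,p^\perp)\in\R\times\R^k$. We define
\[
\begin{array}{lllll}
 \text{(N)}\quad& s=p^1\in J:=\R,& M=m_\alpha,& I=s^2/(2m_\alpha),&
 \rho=m_\alpha^k,\\[3pt]
 \text{(R)}& s=E+p^1\in J:=(0,\infty),\quad& M=s,& I=m_\alpha^2/(2s),\quad&
 \rho=Es^{k-1},
\end{array}
\]
and in both cases
\[
 u=p^\perp/M,\qquad W=\tfrac12M|u|^2+I .
\]
For each species, $p\mapsto(s,u)$ is a diffeomorphism from $\R^d$ onto
$J\times\R^k$, and $\dd p=\rho\,\dd s\,\dd u$. We call $\ell=(\alpha,s)$ the
\emph{label} of $x$. Note that $M$ and $I$ depend only on the label.

We have $W=E$ in case (N) and $W=(E-p^1)/2$ in case (R). Therefore $(s,Mu,W)$ is
an invertible linear function of $P$, which is the same for all species. The
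translation $u\mapsto u+a$ at fixed label acts on these quantities by
\[
 (s,Mu,W)\mapsto\big(s,\ Mu+Ma,\ W+a\cdot Mu+\tfrac12M|a|^2\big).
\]
In case (N) this is a boost. In case (R), where $M=s$, it is a linear map
preserving $2sW-|Mu|^2=E^2-|p|^2$, and it is connected to the identity. In both
cases it leaves $\Lambda$ invariant.

The labels of a collision satisfy
\begin{equation}\label{eq:labels}
 \alpha_1=\alpha_3,\qquad\alpha_2=\alpha_4,\qquad s_1+s_2=s_3+s_4,
\end{equation}
and so $\bar M:=M_1+M_2=M_3+M_4$. The conservation of $Mu$ means that
\begin{equation}\label{eq:u}
 u_1=U+\frac{M_2}{\bar M}z,\quad u_2=U-\frac{M_1}{\bar M}z,\quad
 u_3=U+\frac{M_4}{\bar M}z',\quad u_4=U-\frac{M_3}{\bar M}z'
\end{equation}
for some $U,z,z'\in\R^k$. The conservation of $W$ then reads
\begin{equation}\label{eq:quadric}
 \mu|z|^2-\mu'|z'|^2=\Delta,
\end{equation}
where $\mu=M_1M_2/\bar M$, $\mu'=M_3M_4/\bar M$ and $\Delta=2(I_3+I_4-I_1-I_2)$.

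\begin{definition}[Shapes]
A shape is a tuple $\zeta=(\ell_1,\dots,\ell_4,z,z')$ satisfying
\eqref{eq:labels} and \eqref{eq:quadric}. The set of shapes is denoted by $\cS$,
and $c(\zeta,u)$ is the collision of shape $\zeta$ with $u_1=u$.
\end{definition}

Thus $\cC\simeq\cS\times\R^k$ through $(\zeta,U)$. The group $\fG$ fixes $U$. It
permutes the labels and sends $(z,z')$ to $\pm(z,z')$ or $\pm(z',z)$, so it acts
isometrically in the coordinates $(s_1,\dots,s_4,z,z')$.

\begin{lemma}[Factorisation]\label{lem:factor}
There is a $\fG$-invariant Radon measure $\nu$ on $\cS$ such that, for all
$F\in C_c(X^4)$, $\phi\in C_c(J)$, $\alpha$ and $u$,
\begin{equation}\label{eq:factor}
 \int_\cS\ind_{\alpha_1=\alpha}\,\phi(s_1)\,F(c(\zeta,u))\,\nu(\dd\zeta)
 =\int_J\phi(s)\,\rho(\alpha,s,u)\,\Pi_{(\alpha,s,u)}(F)\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
The measure $\Lambda$ is invariant under the translations of $U$, so
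$\Lambda=\nu(\dd\zeta)\,\dd U$ for a Radon measure $\nu$, which is
$\fG$-invariant by (H1). Since $u_1-U$ depends only on $\zeta$, we also have
$\Lambda=\nu(\dd\zeta)\,\dd u_1$. When integrated against $\psi(u)\,\dd u$, both
sides of \eqref{eq:factor} therefore give
$\Lambda(\ind_{\alpha_1=\alpha}\phi(s_1)\psi(u_1)F)$. Both sides are continuous
in $u$, by dominated convergence and (H2), so they agree for every $u$.
\end{proof}

Next we discretise the labels. We say that we are in the \emph{rational case} if
$d\ge3$ and \eqref{eq:A} holds. As $m_1=1$, the numbers $m_\alpha$ in case (N), or
$m_\alpha^2$ in case (R), are then rational. For $h$ with $1/h\in\mathbb N$, we put
\[
 S_\alpha=h(\Z+\theta_\alpha),
\]
and we say that $(\alpha,s)$ is a \emph{grid label} if $s\in S_\alpha\cap J$. In
the rational case of (R), we take $\theta_\alpha=q^{-\alpha}$, where $q$ is a
prime dividing none of the numerators and denominators of $m_1^2,\dots,m_n^2$. In
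all other cases we take $\theta_\alpha=0$.

\begin{lemma}[Rational shapes]\label{lem:rational}
In the rational case, let $\ell_1,\dots,\ell_4$ be grid labels satisfying
\eqref{eq:labels}. Then the real quadric \eqref{eq:quadric} is nonempty, and its
rational points are dense in it.
\end{lemma}

\begin{proof}
The numbers $\mu,\mu'>0$ and $\Delta$ are rational, and the quadric clearly has
real points. We use two classical facts. By Meyer's theorem
\cite[Ch.~IV, \S3.2]{Ser73}, an indefinite nondegenerate rational quadratic form
in at least five variables has a nontrivial rational zero. Moreover, if a
nondegenerate rational form in at least three variables has a nontrivial rational
zero, then its rational zeros are dense in its real zeros. Indeed, in suitable
rational coordinates the form is $ab-q_0(r)$, and its zeros with $a\ne0$, which
are dense, are parametrised by $(a,r)$.

If $\Delta\ne0$, we apply both facts to $\mu|z|^2-\mu'|z'|^2-\Delta t^2$, which has
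$2k+1\ge5$ variables, and we divide by $t$.

If $\Delta=0$, we claim that $\mu=\mu'$. The second fact then applies to
$|z|^2-|z'|^2$ and ends the proof. In case (N) we always have $\mu=\mu'$. In case
(R), with $\alpha=\alpha_1$ and $\beta=\alpha_2$,
\[
 \Delta=(s_1-s_3)\Big(\frac{m_\alpha^2}{s_1s_3}-\frac{m_\beta^2}{s_2s_4}\Big).
\]
If $s_1=s_3$, then $s_2=s_4$ and the claim holds. Otherwise
$m_\alpha^2s_2s_4=m_\beta^2s_1s_3$. All elements of $S_\alpha$ have $q$-adic
valuation $v_q(h)-\alpha$, so this forces $\alpha=\beta$ and $s_1s_3=s_2s_4$.
Together with $s_1-s_3=s_4-s_2$, we get $(s_1-s_4)(s_3+s_4)=0$. Hence $s_1=s_4$
and $s_2=s_3$, and again $\mu=\mu'$.
\end{proof}

The last lemma of this section moves every shape to the grid, without creating a
bias in any of the four labels. We write $\Theta(r)=(1-|r|)_+$.

\begin{lemma}[Rounding]\label{lem:round}
Let $K\subset\cS$ be compact. For $h$ small enough, there is a Borel map
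$\cR:K\times[0,1)\to\cS$ with finite range such that the following holds for all
$\zeta\in K$.
\begin{enumerate}[(a)]
\item The shape $\cR(\zeta,\xi)$ has grid labels, has the same species as $\zeta$,
and lies within distance $C_K\sqrt h$ of $\zeta$.
\item For $j=1,\dots,4$ and $s\in S_{\alpha_j}$, the set of $\xi$ for which
$s_j(\cR(\zeta,\xi))=s$ has measure $\Theta((s_j(\zeta)-s)/h)$.
\item In the rational case, all coordinates of $\cR(\zeta,\xi)$ are rational.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $t_j=s_j/h-\theta_{\alpha_j}$ satisfy $t_1+t_2=t_3+t_4$. We put
\begin{align*}
 \tilde t_1&=\lfloor\xi+t_1\rfloor,&
 \tilde t_2&=\lfloor\xi+t_1+t_2\rfloor-\lfloor\xi+t_1\rfloor,\\
 \tilde t_3&=\lfloor\xi+t_3\rfloor,&
 \tilde t_4&=\lfloor\xi+t_3+t_4\rfloor-\lfloor\xi+t_3\rfloor,
\end{align*}
and $\tilde s_j=h(\tilde t_j+\theta_{\alpha_j})$. The new labels satisfy
\eqref{eq:labels} and $|\tilde s_j-s_j|<h$. Each $\tilde t_j$ equals
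$\lfloor\xi_j+t_j\rfloor$, where $\xi_j$ is a translate of $\xi$ modulo $1$. This
gives (b).

With the new labels and the old $(z,z')$, equation \eqref{eq:quadric} holds up to
an error $O(h)$, and the new $\mu,\mu'$ are bounded below. According to the sign
of the error, we can remove it by increasing either $|z|^2$ or $|z'|^2$ by $O(h)$.
So $(z,z')$ lies within $O(\sqrt h)$ of the new quadric.

Only finitely many quadruples of new labels occur. For each of them, we fix a
finite $\sqrt h$-net of a large enough bounded part of its quadric. In the
rational case we take a net of rational points, by Lemma~\ref{lem:rational}. We
complete the definition of $\cR(\zeta,\xi)$ by the point of the net that is
nearest to $(z,z')$, with a fixed rule for ties.
\end{proof}

\section{Rigorous approximation of the Boltzmann equation}\label{sec:main}

The discrete system associated with a model is
\begin{equation}\label{eq:DB}
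 \pa_tf+v\cdot\nabla_yf=\frac{Q_V(f)}{1+\eta\|f(t,y)\|_V}
 \qquad\text{on }[0,T]\times\T^d\times V,
\end{equation}
with $\eta\ge0$. The usual system corresponds to $\eta=0$. It has a global
nonnegative solution for all nonnegative data that do not depend on $y$, thanks to
the conservation of mass. The damping with $\eta>0$ is a standard device
\cite{DL89} which keeps the conservation laws and the $H$-theorem. It makes the
right-hand side globally Lipschitz on nonnegative vectors, so that all nonnegative
Lipschitz data have a global nonnegative Lipschitz solution.

Given a consistent sequence, we say that functions $g_N$ on $\T^d\times V_N$
\emph{converge strongly} to $g\in L^1(\T^d\times X;\jb x\,\dd y\,\dd x)$ if
\[
 \limsup_{N\to\infty}\int_{\T^d}\|g_N-G\|_{V_N}\,\dd y\le\int_{\T^d}\|g-G\|\,\dd y
 \qquad\text{for all }G\in C_c(\T^d\times X).
\]
For $g\in C_c$, this just means $\int\|g_N-g\|_{V_N}\dd y\to0$. By a diagonal
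argument, every $g\ge0$ is a strong limit of smooth functions $g_N\ge0$. We can
now state the main result.

\begin{theorem}\label{main}
Let $d\ge2$ and $m_1,\dots,m_n>0$, and let $\Pi$ be a collision kernel in case (N)
or (R).
\begin{enumerate}[(i)]
\item There is a consistent sequence of models with the following property. Let
$f\ge0$ be a distributional solution of \eqref{eq:B} with
\[
 f\in C\big([0,T];L^1(\T^d\times X;\jb x\,\dd y\,\dd x)\big),\qquad
 C_f:=\operatorname*{ess\,sup}_{t,y}\|f(t,y)\|_*<\infty .
\]
Let $f_N\ge0$ be Lipschitz solutions of \eqref{eq:DB} for the $N$-th model, with
parameters $\eta_N\ge0$ tending to $0$. If $f_N(0)$ converges strongly to $f(0)$,
then $f_N(t)$ converges strongly to $f(t)$ for all $t\in[0,T]$.
\item If $d\ge3$ and \eqref{eq:A} holds, the sequence in (i) can be chosen
uniformly consistent and made of normal models.
\item If \eqref{eq:A} fails, a sequence of models satisfying \eqref{eq:C1}
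contains at most finitely many normal models.
\end{enumerate}
\end{theorem}

For $n=1$, condition \eqref{eq:A} is void. In case (R), parts (i) and (ii) then
give the relativistic counterpart of the consistency theorem of
\cite{BPS95,PSB97}. In case (N), they show that the restriction to rational mass
ratios in \cite{BC98} can be removed. By (iii), it cannot be removed from the
construction of normal models, as soon as these are to fill the velocity space.
The spurious invariants which then have to appear do not prevent convergence.

No smallness, smoothness or finite entropy is assumed on $f$. Part (i) applies,
for instance, to spatially homogeneous hard-sphere solutions with
$\|f(0)\|_*<\infty$, and to solutions close to equilibrium with enough decay in $p$.

The theorem has some limitations. It gives no rate, and our models are far too
large for computations. When \eqref{eq:A} fails, we prove consistency in the
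weighted $\ell^1$ norm only. We also leave aside massless particles, the existence
of normal consistent relativistic models for $d=2$, and the convergence to
renormalised solutions.

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}.}
We construct the models first, then prove their stability and convergence, and
finally establish (iii).

\subsection{Discrete models}

Fix a Lipschitz function $\chi_0:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$
and $0$ on $[2,\infty)$. We put
\[
 \chi_R(c)=\chi_0\Big(\frac{\jb{x_1}+\jb{x_2}+\jb{x_3}+\jb{x_4}}{2R}\Big).
\]
This function is $\fG$-invariant and has compact support in $X^4$. On $\cC$, its
argument equals $(\jb{x_1}+\jb{x_2})/R$.

\begin{proposition}\label{prop:model}
For all $R\ge1$ and $\eps>0$, there are a model $(V,w,\Gamma)$ and a set
$V^\circ\subset V$ with $\sum_{V\setminus V^\circ}w\le\eps$ such that, for all
bounded Lipschitz functions $g$ on $X$ and $F$ on $X^4$,
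\begin{align}
 \Big|\sum_Vwg-\int_Xg\,\dd x\Big|&\le\eps\|g\|_{\Lip}
 &&\text{if }\operatorname{supp}g\subset\{\jb x\le R\},\label{eq:P1}\\
 \Gamma_x(F)&\le\Pi_x(\chi_RF)+\eps\|F\|_{\Lip}
 &&\text{if }x\in V\text{ and }F\ge0,\label{eq:P2}\\
 |\Gamma_x(F)-\Pi_x(\chi_RF)|&\le\eps\|F\|_{\Lip}
 &&\text{if }x\in V^\circ.\label{eq:P3}
\end{align}
In the rational case, the model can be chosen normal, with $V^\circ=V$.
\end{proposition}

\begin{proof}
We write $\chi=\chi_R$ and assume $\|F\|_{\Lip}\le1$. Constants may depend on $R$,
but not on $h$ or $F$.

\smallskip
\emph{Step 1: finitely many shapes.}
Let $K$ be the set of shapes of the collisions with $\jb{x_1}+\jb{x_2}\le2R$. It is
compact and $\fG$-invariant. With $\cR$ from Lemma~\ref{lem:round}, we define
\[
 \tilde\nu=\frac14\sum_{\gamma\in\fG}\gamma_\#\cR_\#(\nu|_K\otimes\dd\xi).
\]
This is a $\fG$-invariant measure with finite support. For $x=(\ell,u)$, with
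$\ell=(\alpha,s)$ a grid label and $u\in\R^k$ arbitrary, we put
\[
 \tilde\Pi_x(F)=\frac1{h\rho(x)}\sum_{\zeta:\,\ell_1=\ell}
 \tilde\nu(\zeta)\,(\chi F)(c(\zeta,u)).
\]
We claim that, for $h$ small enough and for all such $x$ and $F$,
\begin{equation}\label{eq:claim}
 |\tilde\Pi_x(F)-\Pi_x(\chi F)|\le\eps/2 .
\end{equation}

Both terms vanish if $\jb x>2R$, so we may assume that $x$ lies in a fixed compact
set. Since $\nu|_K$ is $\fG$-invariant, $\tilde\nu$ is the average of the images of
$\nu|_K\otimes\dd\xi$ under the four maps
$\cR^\gamma(\zeta,\xi)=\gamma\cR(\gamma^{-1}\zeta,\xi)$. Each of them has the
properties (a) and (b) of Lemma~\ref{lem:round}. By (a), the values of $\chi F$ at
$c(\cR^\gamma(\zeta,\xi),u)$ and at $c(\zeta,u)$ differ by $O(\sqrt h)$. By (b) with
$j=1$, we obtain
\[
 h\rho(x)\tilde\Pi_x(F)=\int_K\ind_{\alpha_1=\alpha}\,
 \Theta\Big(\frac{s_1-s}h\Big)\Big[(\chi F)(c(\zeta,u))+O(\sqrt h)\Big]\nu(\dd\zeta).
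\]
Formula \eqref{eq:factor}, applied at $u=0$ to a nonnegative test function that
equals $1$ on $c(K,0)$, shows that the error term contributes $O(h^{3/2})$. In the
main term, $K$ can be replaced by $\cS$, because $\chi(c(\zeta,u))=0$ for
$\zeta\notin K$. Using \eqref{eq:factor} again, with $x'=(\alpha,s',u)$, we get
\[
 \rho(x)\tilde\Pi_x(F)=\frac1h\int_J\Theta\Big(\frac{s'-s}h\Big)
 \rho(x')\Pi_{x'}(\chi F)\,\dd s'+O(\sqrt h).
\]
The functions $\chi F$ have a common compact support and form a relatively compact
set for the uniform norm. By (H2), the functions
$x'\mapsto\rho(x')\Pi_{x'}(\chi F)$ are therefore equicontinuous on compact sets.
As $\int\Theta=1$ and $\rho$ is continuous and positive, \eqref{eq:claim} follows.

\smallskip
\emph{Step 2: the nodes.}
Choose a compact interval $J_0\subset J$ of positive length and $L\ge1$ such that,
for every species, $\{\jb x\le2R\}$ lies in the interior of $J_0\times[-L,L]^k$. Let
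$\mathcal A\subset\R^k$ be the finite set of the differences $u_j-u_1$ which occur
in the shapes of $\operatorname{supp}\tilde\nu$. For a nonempty finite set
$B\subset\R^k/h\Z^k$, we define
\begin{align*}
 V&=\{(\alpha,s,u):\ s\in S_\alpha\cap J_0,\ u\in[-L,L]^k,\ u\bmod h\in B\},\\
 V^\circ&=\{(\alpha,s,u)\in V:\ (u+a)\bmod h\in B\ \text{ for all }a\in\mathcal A\},\\
 w(x)&=\frac{h^d\rho(x)}{|B|},\qquad
 \Gamma(c)=\frac{h^k}{|B|}\,\chi(c)\,\tilde\nu(\text{shape of }c)
 \quad\text{for }c\in\cC\cap V^4 .
\end{align*}
The rates are $\fG$-invariant. For each species, every half-open cube of side $h$
in $J_0\times[-L,L]^k$ contains exactly $|B|$ nodes. Hence $\sum_Vwg$ is a Riemann
sum, and \eqref{eq:P1} holds for small $h$, whatever $B$ is. We now fix $h$.

The sum $\Gamma_x(F)$ is obtained from $\tilde\Pi_x(F)$ by dropping the terms with
$c(\zeta,u)\notin V^4$. Thus $\Gamma_x(F)\le\tilde\Pi_x(F)$ if $F\ge0$. If
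$x\in V^\circ$, only zero terms are dropped. Indeed, $\chi(c)>0$ implies that the
four states of $c$ lie in $\{\jb x\le2R\}$; they have grid labels, and their
coordinates $u_j$ belong to $B$ modulo $h$. By \eqref{eq:claim}, we get
\eqref{eq:P2} and \eqref{eq:P3}, even with $\eps/2$.

It remains to choose $B$. The subgroup of $\R^k/h\Z^k$ generated by $\mathcal A$ is
isomorphic to $G_0\times\Z^r$, with $G_0$ finite. We take
$B=G_0\times\{1,\dots,l\}^r$. As $l\to\infty$, the proportion $\delta$ of the points
$b\in B$ with $b+\mathcal A\not\subset B$ tends to $0$. Counting cube by cube, we find
$\sum_{V\setminus V^\circ}w\le C\delta$, which is at most $\eps$ for large $l$. This
ends the proof outside the rational case.

\smallskip
\emph{Step 3: normality.}
In the rational case, \eqref{eq:u} and Lemma~\ref{lem:round}(c) give
$\mathcal A\subset\Q^k$. We then take instead $B=(D^{-1}\Z/h\Z)^k$, where $D$ is a
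multiple of $1/h$ with $D\mathcal A\subset\Z^k$. Now $V^\circ=V$, and
\[
 V=\mathcal L\times(D^{-1}\Z\cap[-L,L])^k,\qquad
 \mathcal L=\{(\alpha,s):s\in S_\alpha\cap J_0\}.
\]
The estimates of Step 2 remain true if we increase $L$ or replace $D$ by a
multiple, and $\mathcal L$ does not change. We can therefore arrange that $V^4$
contains the following finitely many rational collisions, where
$\mathbf e_1,\dots,\mathbf e_k$ is the canonical basis of $\R^k$.
\begin{enumerate}[(A)]
\item For all $\ell,\ell'\in\mathcal L$ and all $j$, the collisions with labels
$(\ell,\ell',\ell,\ell')$, with $z=-z'=\mathbf e_j$ and with $U\in\{0,\mathbf e_j\}$.
\item Whenever the labels $(\alpha,s+h)$, $(\beta,s')$, $(\alpha,s)$, $(\beta,s'+h)$
belong to $\mathcal L$, one collision with these labels in this order. It exists by
Lemma~\ref{lem:rational}.
\end{enumerate}
We finally add $\frac12\eps|V|^{-3}\min_Vw$ to the rate of every collision in
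$\cC\cap V^4$. This changes $\Gamma_x(F)$ by at most $\eps/2$, so \eqref{eq:P2} and
\eqref{eq:P3} still hold.

Let $\varphi$ be a collision invariant. We first fix a label $\ell$ and argue as for
the lattice models of a single gas (cf.\ \cite{BC99}). The vertices of any rectangle
in the cube $(D^{-1}\Z\cap[-L,L])^k$ form a collision with four labels equal to
$\ell$. The rectangles with one side parallel to an axis give
$\varphi(\ell,u)=\sum_j\psi_j(u^j)$. For $i\ne j$, the squares with vertices
$u\pm\mathbf e_i/D$ and $u\pm\mathbf e_j/D$ show that every second difference of
$\psi_i$ equals every second difference of $\psi_j$. As $k\ge2$, all these
differences are equal, and hence
\[
 \varphi(\ell,u)=a_\ell+b_\ell\cdot Mu+c_\ell W .
\]
For the collisions (A), formula \eqref{eq:u} gives
\[
 0=\varphi_1+\varphi_2-\varphi_3-\varphi_4
 =2\mu\,\big(b_\ell-b_{\ell'}+(c_\ell-c_{\ell'})U\big)\cdot\mathbf e_j .
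\]
So $b_\ell$ and $c_\ell$ do not depend on $\ell$, and $a_\ell$ is itself an invariant.
The collisions (B) show that $a_{(\alpha,s+h)}-a_{(\alpha,s)}$ depends neither on
$\alpha$ nor on $s$. Thus $\varphi$ is the sum of a function of $\alpha$ and of a
linear function of $(s,Mu,W)$, that is, of $P$. The model is normal.
\end{proof}

From now on, $(V_N,w_N,\Gamma^N)$ is the model of Proposition~\ref{prop:model} with
$R=N$ and $\eps=1/N$. We write $Q_N=Q_{V_N}$ and $\|\cdot\|_N=\|\cdot\|_{V_N}$.

\begin{lemma}\label{lem:consistent}
This sequence is consistent. In the rational case, it is uniformly consistent.
\end{lemma}

\begin{proof}
Property \eqref{eq:C1} follows from \eqref{eq:P1}, by enclosing $g$ between two
compactly supported Lipschitz functions.

Let $g$ be continuous and supported in $\{\jb x\le r\}$. Only the collisions with
$\jb{x_1}+\jb{x_2}\le2r$ contribute to $Q(g)$ and $Q_N(g)$. By (H2) and \eqref{eq:P2},
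their total mass under $\Pi_x$ and $\Gamma^N_x$ is bounded uniformly in $x$ and $N$.
Consequently, for two such functions $g$ and $\tilde g$,
\begin{equation}\label{eq:sup}
 |Q_N(g)-Q_N(\tilde g)|\le C_r\big(\|g\|_\infty+\|\tilde g\|_\infty\big)
 \|g-\tilde g\|_\infty\,\ind_{\jb x\le2r},
\end{equation}
and the same holds for $Q$. We may therefore assume that $g$ is Lipschitz. For
$N\ge2r$, we have $\chi_N=1$ on all contributing collisions, so \eqref{eq:P3} gives
$|Q_N(g)-Q(g)|\le C/N$ on $V_N^\circ$. On $V_N\setminus V_N^\circ$, the difference is
bounded by \eqref{eq:sup}. This set has weight at most $1/N$, and it is empty in the
rational case. Since the total weight of $V_N\cap\{\jb x\le2r\}$ is bounded, both
claims follow.
\end{proof}

\subsection{Uniform stability estimate}

We have no pointwise bound on the discrete solutions that is uniform in $N$. The
next estimate uses bounds on the comparison function only.

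\begin{lemma}\label{lem:stable}
For any model, let $f\ge0$ be a Lipschitz solution of \eqref{eq:DB}, and put
$\kappa=(1+\eta\|f(t,y)\|_V)^{-1}$. Let $G\ge0$ be of class $C^1$ in $(t,y)$, and
assume that $\Gamma_x(\jb{x_2}G_2)\le C_1\jb x$ for all $t,y$ and $x\in V$. Then, with
$r=\pa_tG+v\cdot\nabla_yG-\kappa Q_V(G)$,
\[
 \frac{\dd}{\dd t}\int_{\T^d}\|G-f\|_V\,\dd y\le
 2C_1\int_{\T^d}\|G-f\|_V\,\dd y+\int_{\T^d}\|r\|_V\,\dd y .
\]
\end{lemma}

\begin{proof}
Put $H=G-f$, and write $|H|=2H^+-H$. The function $\jb x$ is a collision invariant,
and $\kappa$ does not depend on $x$. The left-hand side is therefore at most
$\int(2\kappa\,\mathcal I+\|r\|_V)\,\dd y$, where
\[
 \mathcal I=\sum_c\Gamma(c)\jb{x_1}\ind_{H_1>0}
 \big[(G_3G_4-f_3f_4)+(f_1f_2-G_1G_2)\big].
\]
Since $f\ge G-H^+\ge0$, we have $G_3G_4-f_3f_4\le H_3^+G_4+G_3H_4^+$. If $H_1>0$, then
$0\le f_1\le G_1$, and so
\[
 f_1f_2-G_1G_2=-H_1G_2-f_1H_2\le-H_1^+G_2+G_1H_2^- .
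\]
It follows that
\[
 \mathcal I\le\sum_c\Gamma(c)\jb{x_1}
 \big[H_3^+G_4+G_3H_4^+-H_1^+G_2+G_1H_2^-\big].
\]
We apply the symmetries $(13)(24)$, $(14)(23)$ and $(12)(34)$ to the first, second
and fourth terms respectively. With the conservation of energy, this yields
\begin{align*}
 \mathcal I&\le\sum_c\Gamma(c)\,G_2\big[(\jb{x_3}+\jb{x_4}-\jb{x_1})H_1^+
 +\jb{x_2}H_1^-\big]\\
 &=\sum_c\Gamma(c)\jb{x_2}G_2|H_1|\le C_1\|H\|_V .
\end{align*}
We conclude by using $0<\kappa\le1$.
\end{proof}

\subsection{Passing to the limit}

The solution $f$ of \eqref{eq:B} cannot be evaluated at the nodes, so we first
regularise it.

\begin{lemma}\label{lem:smooth}
Let $f$ be as in Theorem~\ref{main}(i), and let $\delta>0$. There is a smooth
compactly supported function $G\ge0$ on $[0,T]\times\T^d\times X$ such that
$\sup_{t,y}\|G(t,y)\|_*\le2C_f$ and
\[
 \sup_t\int_{\T^d}\|G-f\|\,\dd y\le\delta,\qquad
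 \int_0^T\!\!\int_{\T^d}\|\pa_tG+v\cdot\nabla_yG-Q(G)\|\,\dd y\,\dd t\le\delta .
\]
\end{lemma}

\begin{proof}
On $\cC$ we have $\jb{x_j}\le2\jb{x_1}\jb{x_2}$ for all $j$. By (H1) and (H3), this gives
\begin{equation}\label{eq:bilinear}
 \|Q(g)-Q(\tilde g)\|\le C\big(\|g\|_*+\|\tilde g\|_*\big)\|g-\tilde g\|_* .
\end{equation}
In particular, $\|Q(f)\|$ is bounded in $(t,y)$.

We mollify $f$ in $y$ and multiply the result by a smooth cut-off in $p$ with values
in $[0,1]$. These operations commute with $\pa_t+v\cdot\nabla_y$. They produce a
function $\bar f$ with compact support in $p$, for which
$\pa_t\bar f+v\cdot\nabla_y\bar f$ is as close as we wish to $Q(f)$ in
$L^1(\jb x\,\dd t\,\dd y\,\dd x)$. Moreover, $\nabla_y\bar f$ is integrable, and hence so
is $\pa_t\bar f$.

Next we extend $\bar f$ by $\bar f(0)$ for $t<0$ and by $\bar f(T)$ for $t>T$, and we
mollify it in $(t,p)$ to obtain $G$. As the mollification parameter tends to $0$, the
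derivatives $\pa_tG$ and $\nabla_yG$ converge in $L^1$ to those of $\bar f$, on a region
where $v$ and $\jb x$ are bounded. For a small parameter we also have
$\|G(t,y)\|_*\le2C_f$.

In this way, $G$ can be made arbitrarily close to $f$ in
$L^1(\jb x^2\dd t\,\dd y\,\dd x)$ and in $C([0,T];L^1(\jb x\,\dd y\,\dd x))$. By
\eqref{eq:bilinear}, $Q(G)$ is then close to $Q(f)$ in $L^1(\jb x\,\dd t\,\dd y\,\dd x)$.
\end{proof}

Fix $\delta$ and $G$ as in the lemma. By \eqref{eq:P2} and (H3), we have for large $N$
and for all $t,y$ and $x\in V_N$
\[
 \Gamma^N_x(\jb{x_2}G_2)\le C_0\jb x\|G(t,y)\|_*+\frac{C_G}N\le C_1\jb x,
 \qquad C_1:=2C_0C_f+1 .
\]
The constant $C_1$ does not depend on $\delta$. The residual in
Lemma~\ref{lem:stable} is
\[
 r_N=\big[\pa_tG+v\cdot\nabla_yG-Q(G)\big]+\big[Q(G)-Q_N(G)\big]+(1-\kappa_N)Q_N(G).
\]
We integrate the norms $\|\cdot\|_N$ of these three terms over $[0,T]\times\T^d$. The
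first term is continuous with compact support, so by \eqref{eq:C1} its contribution has
a limit, which is at most $\delta$. The second contribution tends to $0$ by
\eqref{eq:C2}, \eqref{eq:sup} and dominated convergence. For the third one, we note
that $1-\kappa_N\le\eta_N\|f_N\|_N$ and $\|Q_N(G)\|_N\le C_G$. The quantity
$\int\|f_N\|_N\,\dd y$ is conserved, and it is bounded in $N$ because the data converge.
So this contribution is $O(\eta_N)$.

The strong convergence of the data also gives
$\limsup_N\int\|G(0)-f_N(0)\|_N\,\dd y\le\delta$. Lemma~\ref{lem:stable} and Gronwall's
lemma now yield
\[
 \limsup_{N\to\infty}\ \sup_{t\in[0,T]}\int_{\T^d}\|G(t)-f_N(t)\|_N\,\dd y
 \le2e^{2C_1T}\delta .
\]
For $G'\in C_c(\T^d\times X)$, the triangle inequality and \eqref{eq:C1} then show that
\[
 \limsup_{N\to\infty}\int_{\T^d}\|f_N(t)-G'\|_N\,\dd y
 \le(2e^{2C_1T}+1)\delta+\int_{\T^d}\|f(t)-G'\|\,\dd y .
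\]
Letting $\delta\to0$ gives the strong convergence of $f_N(t)$. Together with
Proposition~\ref{prop:model} and Lemma~\ref{lem:consistent}, this proves (i) and (ii).

\subsection{Arithmetic obstruction}

For the species $\alpha$, the vector $P=(E,p)$ lies on the quadric $q_\alpha=0$, where
\[
 q_\alpha(P)=|p|^2-2m_\alpha E\ \text{ in case (N)},\qquad
 q_\alpha(P)=E^2-|p|^2-m_\alpha^2\ \text{ in case (R)}.
\]
Let $V^\alpha$ be the set of the nodes of species $\alpha$. We say that $V$ is
\emph{determining} if, for each $\alpha$, the only polynomials of degree at most $2$ on
$\R^{d+1}$ which vanish on $P(V^\alpha)$ are the constant multiples of $q_\alpha$.

\begin{lemma}\label{lem:det}
If a sequence of models satisfies \eqref{eq:C1}, then $V_N$ is determining for all
large $N$.
\end{lemma}

\begin{proof}
A polynomial of degree at most $2$ which vanishes at $P(\alpha,p)$ for all $p\in\R^d$ is
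a constant multiple of $q_\alpha$. In case (N), this follows by substituting
$E=|p|^2/(2m_\alpha)$ and comparing degrees. In case (R), subtracting a multiple of
$q_\alpha$ leaves a polynomial $a(p)+b(p)E$. Then $a^2=b^2(m_\alpha^2+|p|^2)$, which forces
$a=b=0$ because $m_\alpha^2+|p|^2$ is not the square of a rational function.

Hence there are finitely many momenta such that evaluation at the corresponding points
$P(\alpha,p)$ is injective on the space of polynomials of degree at most $2$ modulo
$\R q_\alpha$. Injectivity persists when these momenta are slightly moved. By
\eqref{eq:C1}, every nonempty open subset of $X$ meets $V_N$ for all large $N$.
\end{proof}

\begin{proposition}\label{prop:necessary}
If a normal model has a determining set of nodes, then \eqref{eq:A} holds.
\end{proposition}

\begin{proof}
The space $\cK\subset\R^V$ of collision invariants is the kernel of a matrix with integer
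entries, so it is spanned by functions with rational values. By normality, it is also
spanned by the indicator functions of $V^1,\dots,V^n$ and by the $d+1$ components of $P$.
These $n+d+1$ functions are linearly independent, since no nonzero affine function
vanishes on $P(V^\alpha)$.

We complete the $n$ indicator functions to a basis of $\cK$ by rational-valued functions
$Y=(Y^0,\dots,Y^d)$. There are then an invertible real matrix $\mathsf A$, independent of
$\alpha$, and vectors $b_\alpha\in\R^{d+1}$ such that
\[
 Y=\mathsf AP+b_\alpha\qquad\text{on }V^\alpha .
\]
The polynomial $r_\alpha(Y)=q_\alpha(\mathsf A^{-1}(Y-b_\alpha))$ spans the space of
polynomials of degree at most $2$ which vanish on $Y(V^\alpha)\subset\Q^{d+1}$. This space
is defined by linear equations with rational coefficients. Hence $t_\alpha r_\alpha$ has
rational coefficients for some real $t_\alpha\ne0$. The homogeneous quadratic part of
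$r_\alpha$ is nonzero and does not depend on $\alpha$. The ratios $t_\alpha/t_\beta$ are
therefore rational, and we may take all $t_\alpha$ equal to the same number $t$.

In case (R), the polynomial $tr_\alpha$ has a unique critical point, namely $b_\alpha$. It
solves a rational linear system, so it is rational. Hence
$tr_\alpha(b_\alpha)=-tm_\alpha^2$ is rational for every $\alpha$.

In case (N), the kernel of the common quadratic part of the $tr_\alpha$ is the line
$\mathsf A(\R\times\{0\})$. It is the kernel of a rational form, so it contains a rational
vector $\mathsf A(\lambda,0)$ with $\lambda\ne0$. The derivative of $tr_\alpha$ along this
vector is the constant $-2t\lambda m_\alpha$, which is thus rational for every $\alpha$.

In both cases, taking ratios gives \eqref{eq:A}.
\end{proof}

Part (iii) follows from Lemma~\ref{lem:det} and Proposition~\ref{prop:necessary}, and the
proof of Theorem~\ref{main} is complete. \qed

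\end{document}
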